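\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,scale={0.72,0.74}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\e{\mathbb{E}}
\def\p{\mathbb{P}}
\def\R{\mathbb{R}}

\title{The search cost of an optimally packed hash table}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Open addressing, random assignment, rank-minimizing allocation, multivariate first passage, Kemperman's formula.}
\subjclass[2020]{60C05, 68P10, 90C27}

\begin{document}

\begin{abstract}
In a hash table with open addressing, each of $n$ keys inspects the cells in a random order of its own, and finding a key costs the position of its cell in that order. Let $L_n$ be the total cost of the best arrangement of the keys. For a full table and uniform orders, Gonnet and Munro observed in 1979 that $L_n/n$ is close to $1.83$. The same quantity arises in the random assignment problem with integer costs, and as the average rank of a rank-minimizing allocation. We prove that $L_n/n$ converges and we identify the limit, for every load factor and every cell capacity, through a functional equation in one variable. We also prove that no other law of the probe sequences does better. The proofs treat the optimal dual prices as a multivariate first passage point, whose law is given by a Kemperman-type formula.
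\end{abstract}

\maketitle

\section{Introduction}

A hash table with open addressing consists of $m$ cells and $n\le m$ keys. Key $i$ comes with a permutation $(R_{i,1},\dots,R_{i,m})$ of $\{1,\dots,m\}$, where $R_{i,j}$ is the number of probes needed to find this key when it is stored in cell $j$. These permutations are independent and have a common law, called the hashing scheme. Uniform hashing is the scheme under which all permutations are equally likely. The total search cost of the best arrangement is
\[L_n=\min_\pi\sum_{i=1}^nR_{i,\pi(i)},\]
where $\pi$ runs over the injections of the keys into the cells. In this article we determine the asymptotic value of $L_n/n$ under uniform hashing, and we show that it is the smallest possible among all schemes.\\

The problem goes back to Rivest \cite{ri}, who noticed that the best arrangement solves an assignment problem, and to Gonnet and Munro \cite{gm}, whose simulations gave about $1.83$ probes per key in a full table. It has since been met in two other fields. Parviainen \cite{pa} studied $L_m$ as a random assignment problem with integer costs and placed the limit points of $\e L_m/m$ between $\pi^2/6$ and $2$. He also gave bounds for the model in which the $R_{i,j}$ are independent and uniform on $\{1,\dots,m\}$. In economics, $L_n/n$ is the best average rank that an allocation of $m$ objects to $n$ agents can achieve, and it serves as a benchmark for school choice mechanisms, see Nikzad \cite{ni} and Ortega and Klein \cite{ok}. To our knowledge, only bounds and simulations are available for this quantity. The limit theorems of Aldous \cite{al} and W\"astlund \cite{wa} concern independent costs without atoms, whereas here ties are typical and the entries of a row are dependent. As for the choice of the scheme, Ullman \cite{ul} asked whether uniform hashing can be beaten. Yao \cite{ya} showed that its search cost is asymptotically optimal when each key takes its first free cell and is never moved. We answer the same question when the keys may be arranged freely.

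Our method comes from the fluctuation theory of Chaumont and Marolleau \cite{cm}, which builds on the multivariate ballot theorem of \cite{cl}. These authors define the first passage point of a multiparameter field as the smallest solution of a monotone system. They obtain its law from a Kemperman formula, in which a determinant accounts for minimality, and from the inverse of the exponent of the field. We apply these three steps to the field which counts, for given prices, the keys that demand each cell. This is not an additive L\'evy field, so the results of \cite{cm} cannot be quoted and we prove the analogues that we need. The outcome is an exact identity between the mean assignment cost and a convex program with independent exponential capacities. We claim no novelty for this identity. A Dirichlet law and an averaging identity of this kind appear in Appendix A of Xu \cite{xu}, with a bijective proof and for matchings in the plane. It is also close to Postnikov's formula \cite{po} for the volume of a Minkowski sum of simplices, and Mordant \cite{mo} combined extreme dual prices with the matrix-tree theorem in the case of uniform costs. Our contribution is the solution of the hashing problem.\\

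Section \ref{det} contains a deterministic lemma which recognizes the smallest solution of the demand system by a spanning tree. In Section \ref{kem} we compute the law of this solution and deduce the identity for the mean cost. Section \ref{hash} is devoted to hash tables, whose cells may hold any fixed number of keys. Theorem \ref{exact} shows that uniform hashing minimizes the expected cost of a full table of any size. Theorem \ref{main}, our main result, gives the limit at every load factor, both for uniform hashing and for Parviainen's independent model, and shows that the first of these limits is a lower bound for all schemes. For a full table with one key per cell it reads
\[\lim_{m\to\infty}\frac{L_m}m=1+\sup_{N\ge1}\ \sup_{b\in[0,1]^N}\ \sum_{k=1}^N\Big(b_1b_2\cdots b_k-b_k-(1-b_k)\log(1-b_k)\Big).\]
This constant exceeds $1.8306$, and a numerical evaluation gives $1.831$. The same argument shows that no scheme has a higher load threshold than fully random cuckoo hashing, see Corollary \ref{cuckoo}.

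\section{A deterministic lemma on smallest solutions}\label{det}

We write $[d]=\{1,\dots,d\}$. In this section $d\ge2$, and $x=(x_{i,j})$ is a real matrix with rows $i\in[d-1]$ and columns $j\in[d]$. For $j\in[d]$, let
\[\ell_j=\min_\pi\sum_{i=1}^{d-1}x_{i,\pi(i)},\]
where $\pi$ runs over the bijections from $[d-1]$ onto $[d]\setminus\{j\}$. Set $E=\{t\in\R^d:t_d=0\}$, with the coordinatewise order. We think of $t_j$ as a rebate on column $j$, and we say that row $i$ \emph{demands} column $j$ at $t$ if $j$ minimizes $k\mapsto x_{i,k}-t_k$. The demand for a column increases with its own rebate and decreases with the other ones.

\begin{definition}
A point $t\in E$ is a \emph{solution} of the system $x$ if there is a permutation $\pi$ of $[d-1]$ such that each row $i$ demands $\pi(i)$ at $t$. A \emph{labelled tree} is a sequence $\tau=(e_1,\dots,e_{d-1})$ of edges which form a spanning tree of $[d]$. The point $t$ is \emph{supported} by $\tau$ if each row $i$ demands at $t$ exactly the two ends of $e_i$.
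\end{definition}

\noindent The next lemma plays the part of Lemma 2.1 in \cite{cm}. It is a form of the classical description of extreme prices in assignment markets, see \cite{le}.

\begin{lemma}\label{small}
Define $t^*\in E$ by $t^*_j=\ell_d-\ell_j$.
\begin{itemize}
\item[$1.$] Every solution $t$ satisfies $t\ge t^*$.
\item[$2.$] If $t$ is supported by a labelled tree $\tau$, then $t$ is a solution and $t=t^*$. In particular $t$ is the smallest solution, and there is at most one such pair $(t,\tau)$.
\item[$3.$] The square matrix obtained by adding a row $y\in\R^d$ to $x$ has minimal assignment cost $\ell_d-\max_j(t^*_j-y_j)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $t\in E$, set $v=\sum_i\min_k(x_{i,k}-t_k)+\sum_kt_k$. Any bijection $\pi$ onto $[d]\setminus\{j\}$ satisfies
\[\sum_ix_{i,\pi(i)}\ge v-t_j,\]
with equality if each row $i$ demands $\pi(i)$. Hence $\ell_j\ge v-t_j$ for all $j$. If $t$ is a solution, then $\ell_d=v$, and assertion 1 follows.

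Suppose that $t$ is supported by $\tau$, and fix $j$. Send each row $i$ to the end of $e_i$ which is farther from $j$ in the tree. This is a bijection onto $[d]\setminus\{j\}$ in which every row demands its column, so $\ell_j=v-t_j$. The choice $j=d$ shows that $t$ is a solution and that $v=\ell_d$, whence $t=t^*$. The tree is then determined by the demands at $t^*$.

Finally, by choosing first the column of the new row, we see that the cost in assertion 3 is $\min_j(y_j+\ell_j)$.
\end{proof}

\section{Kemperman's formula for demand fields}\label{kem}

Let $X=(X_1,\dots,X_d)$ be an integrable random vector, whose coordinates need not be independent. For $u\in\R_+^d$ write $|u|=u_1+\dots+u_d$, and define
\begin{equation}\label{defG}
\varphi(t)=\e\Big[\max_{j}(t_j-X_j)\Big],\qquad G(u)=\sup_{t\in\R^d}\big\{\langle u,t\rangle-|u|\varphi(t)\big\}.
\end{equation}
The expression between braces is unchanged when a constant is added to all the $t_j$, so the supremum may be taken over $E$. The function $G$ is convex and lower semicontinuous. Moreover
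\begin{equation}\label{boundG}
|G(u)|\le|u|\,\e\max_j|X_j|,
\end{equation}
as one sees from the choice $t=0$ and from the inequalities $\varphi(t)\ge t_j-\e X_j$.

We first work under a smoothness hypothesis, which will be removed afterwards.
\begin{itemize}
\item[$(H)$] There are $\varepsilon>0$, an integrable vector $Y$, and independent standard exponential variables $\xi_j$, independent of $Y$, such that $X_j=Y_j+\varepsilon\log\xi_j$.
\end{itemize}
Assume $(H)$ and $d\ge2$. Set $a_j=e^{(t_j-Y_j)/\varepsilon}$ and $a=a_1+\dots+a_d$. Given $Y$, the variables $e^{(X_j-t_j)/\varepsilon}$ are independent and exponential with rates $a_j$. Therefore $\varphi(t)=\varepsilon\,\e\log a-\varepsilon\,\e\log\xi_1$, and
\[q_j(t):=\partial_j\varphi(t)=\e[a_j/a]\]
is the probability that the row $X$ demands column $j$. Its derivatives are
\begin{equation}\label{lap}
\partial_kq_j=-w_{j,k}\quad(k\ne j),\qquad\partial_jq_j=\sum_{k\neq j}w_{j,k},\qquad\mbox{where}\quad w_{j,k}(t)=\frac1\varepsilon\,\e\Big[\frac{a_ja_k}{a^2}\Big].
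\end{equation}
Thus the Hessian of $\varphi$ is the Laplacian of a complete graph with positive weights, and it is positive definite on $E$. Let $\Delta=\{u\in(0,\infty)^d:|u|=1\}$. For $u\in\Delta$, the function $\langle u,t\rangle-\varphi(t)$ is at most $\langle u,t\rangle-\max_jt_j+\e\max_j|X_j|$, which tends to $-\infty$ as $t$ goes to infinity in $E$. So it has a unique maximizer $\phi(u)\in E$, characterized by $q(\phi(u))=u$. Hence $q:E\to\Delta$ is a diffeomorphism with inverse $\phi$.

\begin{theorem}\label{law}
Assume $(H)$, and let the rows of $x$ be $d-1$ independent copies of $X$. Then, almost surely, the system $x$ has a smallest solution $T$, and $T_j=\ell_d-\ell_j$. Its law is
\begin{equation}\label{kemp}
\p(T\in dt)=(d-1)!\,\det\big(\partial_kq_j(t)\big)_{j,k\in[d-1]}\,dt_1\cdots dt_{d-1}.
\end{equation}
Equivalently, $T$ has the law of $\phi(U)$, where $U$ is uniform on $\Delta$.
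\end{theorem}

\begin{proof}
Fix a labelled tree $\tau$, with $e_i=\{j_i,k_i\}$. The equations
\[t_{k_i}-t_{j_i}=x_{i,k_i}-x_{i,j_i},\qquad i\in[d-1],\]
have a unique solution $t^\tau\in E$, and it is the only point that $\tau$ can support. Let $A_\tau$ be the event that $\tau$ does support it.

In the joint density of the entries of $x$, replace the $d-1$ variables $x_{i,k_i}$ by $t^\tau_1,\dots,t^\tau_{d-1}$. The reduced incidence matrix of a tree has determinant $\pm1$, so this change of variables preserves Lebesgue measure. For a fixed value $t$ of $t^\tau$, the integral over the remaining variables factorizes over the rows. A row with edge $\{j,k\}$ contributes the density of the event that $X_j-t_j$ and $X_k-t_k$ have a common value $v$, while all the other $X_l-t_l$ are larger. With $z=e^{v/\varepsilon}$, this density is
\[\e\int_\R\frac{a_jz}\varepsilon\,\frac{a_kz}\varepsilon\,e^{-az}\,dv=\frac1\varepsilon\,\e\Big[a_ja_k\int_0^\infty ze^{-az}\,dz\Big]=w_{j,k}(t).\]
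Consequently
\[\p(A_\tau,\,t^\tau\in dt)=\prod_{i=1}^{d-1}w_{j_i,k_i}(t)\,dt_1\cdots dt_{d-1}.\]

By Lemma \ref{small}, the events $A_\tau$ are disjoint, and on $A_\tau$ the point $t^\tau$ is the smallest solution and equals $t^*$. Each spanning tree has $(d-1)!$ labellings. By (\ref{lap}) and the matrix-tree theorem, summing over $\tau$ gives the right-hand side of (\ref{kemp}). The image of this measure under the diffeomorphism $q$ is $(d-1)!\,du_1\cdots du_{d-1}$ on $\Delta$, which is the uniform probability. Hence the union of the $A_\tau$ has probability one, and the theorem follows.
\end{proof}

We can now compute the mean cost of an assignment problem with independent rows.

\begin{theorem}\label{mean}
Let $d\ge1$ and let $X$ be any integrable vector in $\R^d$. Let $C$ be the minimal assignment cost of a $d\times d$ matrix whose rows are independent copies of $X$. Then
\[\e C=\e G(\zeta_1,\dots,\zeta_d),\]
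where the $\zeta_j$ are independent standard exponential variables.
\end{theorem}

\begin{proof}
Adding $\varepsilon\log\xi_j$ to $X_j$ changes $\e C$ by $O(\varepsilon)$, and it changes $\varphi$ by $O(\varepsilon)$ uniformly in $t$. So we may assume $(H)$. We argue by induction on $d$. For $d=1$ we have $G(u)=u\,\e X$ and the claim is clear.

Let $d\ge2$. By part 3 of Lemma \ref{small}, applied to the first $d-1$ rows and to the last one,
\[\e C=\e\ell_d-\e\varphi(T).\]
The variable $\varphi(T)$ is integrable because $T$ is. Letting $t_d\to-\infty$ in (\ref{defG}) shows that $G(u_1,\dots,u_{d-1},0)$ is the function associated with $(X_1,\dots,X_{d-1})$. The induction hypothesis therefore gives $\e\ell_d=\e G(\zeta_1,\dots,\zeta_{d-1},0)$.

For $u\in(0,\infty)^d$, the supremum over $E$ which defines $G(u)$ is attained at $\phi(u/|u|)$, a smooth function of $u$. Hence $\partial_dG(u)=-\varphi(\phi(u/|u|))$. Since $\zeta/|\zeta|$ is uniform on $\Delta$, Theorem \ref{law} yields
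\[-\e\varphi(T)=\e\,\partial_dG(\zeta).\]
As a function of $u_d\in[0,\infty)$, $G$ is finite, convex and lower semicontinuous, hence continuous, and it grows at most linearly by (\ref{boundG}). An integration by parts against $e^{-u_d}$ gives
\[\e\,\partial_dG(\zeta)=\e G(\zeta)-\e G(\zeta_1,\dots,\zeta_{d-1},0),\]
which completes the induction.
\end{proof}

\section{On the optimal search cost}\label{hash}

From now on each of the $m$ cells can hold $s$ keys, where $s\ge1$ is fixed, and $d=ms$. The keys have independent cost vectors distributed as $R=(R_1,\dots,R_m)$. We speak of a \emph{scheme} when $R$ is a random permutation of $[m]$, and of the \emph{independent model} when the $R_j$ are independent and uniform on $[m]$. For $f:[m]\to\mathbb Z_+$ and $n\le d$, let $L_n^f$ be the least total cost of storing the first $n$ keys, when a key stored in cell $j$ pays $f(R_j)$. We write $L_n$ when $f(r)=r$. Note that $L_n^f$ is nondecreasing in $n$.

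Let $\Gamma_1,\Gamma_2,\dots$ be independent gamma variables with shape $s$ and scale $1$, independent of $R$. Set $\Gamma=(\Gamma_1,\dots,\Gamma_m)$ and $S=|\Gamma|$.

\begin{proposition}\label{dual}
Let $\alpha\in[0,1]$, and let $\nu$ be a binomial variable with parameters $(d,\alpha)$, independent of the keys. Then
\begin{equation}\label{dualeq}
\e L^f_\nu=\e\sup_{p\in\mathbb Z_+^m}\big\{\alpha S\,h(p)-\langle\Gamma,p\rangle\big\},\qquad\mbox{where}\quad h(p)=\e\Big[\min_j\big(f(R_j)+p_j\big)\Big].
\end{equation}
The supremum may be restricted to those $p$ such that $\min_jp_j=0$.
\end{proposition}

\begin{proof}
We apply Theorem \ref{mean} with one column for each of the $d$ slots. With probability $\alpha$ a row is a key, which pays $f(R_j)$ for each slot of cell $j$. With probability $1-\alpha$ it is identically zero. The zero rows fill the unused slots, so $C$ has the law of $L_\nu^f$.

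In (\ref{defG}), write $p=-t$ for the prices of the slots. Lowering each price to the smallest one in its cell leaves $\varphi$ unchanged and does not decrease $-\langle u,p\rangle$. So we may take one price per cell, and then the $\zeta$'s of cell $j$ add up to a copy of $\Gamma_j$. After normalizing by $\min_jp_j=0$, we obtain the expression between braces in (\ref{dualeq}), with $p\in\R_+^m$.

Since $f$ has integer values and $\int_0^1\lfloor y+\theta\rfloor\,d\theta=y$, the value of this expression at $p$ is the average over $\theta\in[0,1)$ of its values at $(\lfloor p_j+\theta\rfloor)_j$. Thus integer prices suffice. Finally, subtracting $\min_jp_j$ from all the prices increases the expression by $(1-\alpha)S\min_jp_j\ge0$, so the normalization can be dropped.
\end{proof}

A first consequence is the optimality of uniform hashing for tables of finite size.

\begin{theorem}\label{exact}
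For all $m$, $s$, $f$ and $\alpha$, uniform hashing minimizes $\e L^f_\nu$ among all schemes. In particular it minimizes the expected cost $\e L_d^f$ of a full table.
\end{theorem}

\begin{proof}
Take any scheme, and relabel the cells by a permutation $\sigma$. This replaces $h$ by a function $h^\sigma$, and it does not change $\e L_\nu^f$. The function $h$ of uniform hashing is the average of the $h^\sigma$ over all $\sigma$. The supremum of an average is at most the average of the suprema, so the result follows from (\ref{dualeq}).
\end{proof}

We now define the limits. Let $F$ be the distribution function of $\Gamma_1$ and set
\[\psi(b)=\frac1s\int_0^bF^{-1}(v)\,dv,\qquad b\in[0,1].\]
For $s=1$ this is $\psi(b)=b+(1-b)\log(1-b)$. Let
\[g(b)=b\quad\mbox{for schemes},\qquad g(b)=e^{b-1}\quad\mbox{for the independent model}.\]
For a function $\Psi$ on $[0,1]$, a number $\alpha\in[0,1]$ and a finite, possibly empty, sequence $b=(b_1,\dots,b_N)$ in $[0,1]$, set
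\begin{equation}\label{defJ}
J_\Psi(\alpha,b)=\alpha+\sum_{k=1}^N\Big(\alpha\,g(b_1)\cdots g(b_k)-\Psi(b_k)\Big).
\end{equation}
Let $W_\Psi(\alpha)$ be the supremum of $J_\Psi(\alpha,b)$ over all finite sequences, and let $W^{(N)}_\Psi(\alpha)$ be the supremum over those of length at most $N$. We write $W=W_\psi$.

\begin{theorem}\label{main}
Let $m\to\infty$ and $n\le ms$, with $n/(ms)\to\alpha\in(0,1]$.
\begin{itemize}
\item[$1.$] Under uniform hashing, and in the independent model,
\[\frac{L_n}n\longrightarrow\frac{W(\alpha)}\alpha\qquad\mbox{in }L^1.\]
\item[$2.$] For any sequence of schemes and any $\varepsilon>0$,
\[\p\big(L_n/n<W(\alpha)/\alpha-\varepsilon\big)\longrightarrow0.\]
\item[$3.$] The function $W$ is finite and continuous on $[0,1]$, and it is the smallest nonnegative solution of
\begin{equation}\label{bell}
W(\alpha)=\alpha+\sup_{0\le b\le1}\big\{W(\alpha\,g(b))-\psi(b)\big\},\qquad\alpha\in[0,1].
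\end{equation}
The iterates of this equation, started from the identity function, converge uniformly to $W$.
\end{itemize}
\end{theorem}

Before the proof, let us look at a full table with $s=1$ under uniform hashing. Every sequence $b$ gives a lower bound on $W(1)$. For
\begin{align*}
b=(&0.9999,\ 0.9996,\ 0.9988,\ 0.9968,\ 0.9915,\ 0.978,\ 0.947,\\
&0.88,\ 0.754,\ 0.556,\ 0.31,\ 0.1,\ 0.01)
\end{align*}
one finds $\sum_kb_1\cdots b_k=8.72084\ldots$ and $\sum_k\psi(b_k)=7.89018\ldots$, so that $W(1)>1.8306$. This sequence is a rounded solution of the stationarity equations
\[-b_k\log(1-b_k)=\sum_{i\ge k}b_1\cdots b_i.\]
Solving them numerically gives $W(1)\approx1.831$, in agreement with the simulations of \cite{gm}. The corresponding value for the independent model is about $2.166$. These two approximations are not certified upper bounds and are not used below. We know no closed form for either constant.\\

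The difficulty in a full table is that the prices are unbounded, so that long sequences occur in (\ref{defJ}). The next lemma shows that they can be shortened, with an explicit error.

\begin{lemma}\label{trunc}
Let $\Psi(b)=\int_0^bQ(v)\,dv$, where $Q\ge0$, $\int_0^1Q=1$ and $\kappa:=\int_0^1Q^3<\infty$. Let $\eta\in(0,1]$ and set $\delta=(\eta/2)^{3/2}\kappa^{-1/2}$. Then, for all $\alpha\in[0,1]$ and $N\ge0$,
\[W_\Psi(\alpha)\le W_\Psi^{(N)}(\alpha)+3\sqrt{\kappa\eta}+\delta^{-1}e^{-N\delta}.\]
In particular, $W_\Psi(\alpha)\le1+6\sqrt\kappa$.
\end{lemma}

\begin{proof}
Take a finite sequence $b$, and let $\rho_k$ be the $k$-th term of the sum in (\ref{defJ}). Since $g\le1$, deleting an entry of $b$ does not decrease any of the remaining terms. By deleting entries as long as some term is nonpositive, we may assume that $\rho_k>0$ for all $k$.

Set $\beta_k=1-b_k$ and $B_k=\beta_1+\dots+\beta_k$, with $B_0=0$. In both models $g(b)\le e^{b-1}$. By H\"older's inequality, $1-\Psi(b_k)\le\kappa^{1/3}\beta_k^{2/3}$. Hence
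\begin{equation}\label{rho}
0<\rho_k\le e^{-B_k}-1+\kappa^{1/3}\beta_k^{2/3}.
\end{equation}
As $1-e^{-B}\ge(B\wedge1)/2$, this implies that $\beta_k>0$ and that
\begin{equation}\label{beta}
\beta_k\ge\kappa^{-1/2}\big((B_k\wedge1)/2\big)^{3/2}.
\end{equation}

If $B_k\le\eta$, then (\ref{rho}) and (\ref{beta}) give
\[\rho_k\le\kappa^{1/3}\beta_k\,\beta_k^{-1/3}\le\sqrt{2\kappa}\,\frac{\beta_k}{\sqrt{B_k}}\le2\sqrt{2\kappa}\,\big(\sqrt{B_k}-\sqrt{B_{k-1}}\big).\]
These indices therefore contribute at most $3\sqrt{\kappa\eta}$ in total.

If $B_k>\eta$, then $\beta_k\ge\delta$ by (\ref{beta}). At the $l$-th index of this kind we thus have $B_k\ge l\delta$ and $\rho_k\le e^{-l\delta}$. Those with $l>N$ contribute at most $\delta^{-1}e^{-N\delta}$. Keeping only the entries with $l\le N$ produces a sequence of length at most $N$ whose terms have not decreased. This proves the first inequality. The second one is the case $N=0$, $\eta=1$.
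\end{proof}

\noindent{\it Proof of Theorem $\ref{main}$.} We start with assertion 3. The function $\psi$ satisfies the assumptions of Lemma \ref{trunc}. So $W$ is finite and is the uniform limit of the functions $W_\psi^{(N)}$, which are continuous. From (\ref{defJ}),
\[J_\psi(\alpha,(b_1,\dots,b_{N+1}))=\alpha-\psi(b_1)+J_\psi(\alpha\,g(b_1),(b_2,\dots,b_{N+1})),\]
and the sequence $(0)$ does at least as well as the empty one. Hence the $W^{(N)}_\psi$ are the iterates of (\ref{bell}) started from $W_\psi^{(0)}(\alpha)=\alpha$, and $W$ solves (\ref{bell}). Any nonnegative solution is at least $\alpha$, as the choice $b=0$ shows. By induction it is at least $W_\psi^{(N)}$ for every $N$.\\

We next prove the lower bound, for arbitrary schemes and for the independent model. Fix a sequence $b=(b_1,\dots,b_N)$. Sorting it in nonincreasing order does not decrease $J_\psi(\alpha,b)$, so we assume that $b_1\ge\dots\ge b_N$, and we take $m>N$. Let $f(r)=r\wedge(N+1)$, and choose the prices
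\[p_j=\#\{k\le N:F(\Gamma_j)\le b_k\},\qquad j\in[m].\]
They are independent, $\p(p_j\ge k)=b_k$ for $k\in[N]$, and
\[\e\langle\Gamma,p\rangle=d\sum_{k=1}^N\psi(b_k).\]
Set $Z=\min_j(f(R_j)+p_j)$, and let $k\in[N]$. The event $\{Z>k\}$ requires $p_j\ge k+1-R_j$ for each cell with $R_j\le k$. For a scheme, conditioning on $R$ gives $\p(Z>k)=b_1\cdots b_k$, whatever the law of $R$ may be. In the independent model,
\[\p(Z>k)=\Big(1-\frac1m\sum_{i=1}^k(1-b_i)\Big)^m\longrightarrow g(b_1)\cdots g(b_k).\]
Moreover $1\le Z\le2N+1$ and $\e|S-d|\le\sqrt d$, so that
\[\e[S\,h(p)]=\e[SZ]\ge d\Big(1+\sum_{k=1}^N\p(Z>k)\Big)-(2N+1)\sqrt d.\]
Proposition \ref{dual}, with $\nu$ binomial of parameters $(d,n/d)$, now gives $\e L^f_\nu\ge d\,J_\psi(\alpha,b)-o(d)$.

Adding a key changes $L^f$ by at most $N+1$, and $\e|\nu-n|\le\sqrt d$. So the same bound holds for $\e L_n^f$. Changing the cost vector of one key changes $L_n^f$ by at most $N$, so the variance of $L_n^f$ is at most $nN^2$ by the Efron--Stein inequality. Since $L_n\ge L_n^f$ and $b$ is arbitrary, we conclude that
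\begin{equation}\label{lower}
\p\big(L_n/d<W(\alpha)-\varepsilon\big)\longrightarrow0,\qquad\varepsilon>0.
\end{equation}
This proves assertion 2.\\

We turn to the upper bound, for uniform hashing and for the independent model, with $f(r)=r$. Let $p\in\mathbb Z_+^m$ satisfy $\min_jp_j=0$. For $k\ge1$, set $A_k=\{j:p_j\ge k\}$ and $b_k=|A_k|/m$. We claim that
\begin{equation}\label{prod}
\p\Big(\min_j(R_j+p_j)>k\Big)\le g(b_1)\cdots g(b_k),\qquad k\ge1.
\end{equation}
The left-hand side vanishes if $k\ge m$, so let $k<m$. Under uniform hashing, the event requires that for each $r\le k$ the $r$-th probed cell lies in $A_{k+1-r}$. If the first $r-1$ requirements are met, this set contains the first $r-1$ probed cells. So the $r$-th requirement has conditional probability
\[\frac{mb_{k+1-r}-(r-1)}{m-(r-1)}\le b_{k+1-r}.\]
In the independent model, the left-hand side of (\ref{prod}) equals $\prod_j(1-(k-p_j)_+/m)$. This is at most $\exp(-\sum_{i\le k}(1-b_i))$, because $\sum_j(k-p_j)_+=m\sum_{i\le k}(1-b_i)$. The claim is proved.

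Let $Q_m$ be the quantile function of the empirical distribution of the numbers $m\Gamma_j/S$, $j\in[m]$. Set $\Psi_m(b)=\int_0^bQ_m$ and $\kappa_m=\int_0^1Q_m^3$. Then $S\,\Psi_m(i/m)$ is the sum of the $i$ smallest $\Gamma_j$, whence
\[\langle\Gamma,p\rangle=\sum_{k\ge1}\sum_{j\in A_k}\Gamma_j\ge S\sum_{k\ge1}\Psi_m(b_k).\]
Let $\alpha'\in(0,1]$. Together with (\ref{prod}), the last inequality shows that
\[\alpha'S\,h(p)-\langle\Gamma,p\rangle\le S\lim_{N\to\infty}J_{\Psi_m}(\alpha',(b_1,\dots,b_N))\le S\,W_{\Psi_m}(\alpha').\]
The function $\Psi_m$ depends only on $\Gamma/S$, which is independent of $S$. By Proposition \ref{dual}, if $\nu'$ is binomial with parameters $(d,\alpha')$, then
\begin{equation}\label{upper}
\e L_{\nu'}\le d\,\e W_{\Psi_m}(\alpha').
\end{equation}

By the law of large numbers, almost surely $Q_m\to F^{-1}/s$ in $L^1([0,1])$ and $\kappa_m$ converges to a finite limit. In particular $\Psi_m\to\psi$ uniformly. We have
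\[W^{(N)}_{\Psi_m}\le W+N\sup_b|\Psi_m(b)-\psi(b)|.\]
Apply Lemma \ref{trunc} to $\Psi_m$, and let $m\to\infty$, then $N\to\infty$, then $\eta\to0$. We obtain $\limsup_mW_{\Psi_m}(\alpha')\le W(\alpha')$ almost surely. Furthermore $\Gamma_1/S$ is a beta variable, so
\[\e\kappa_m=m^3\,\frac{s(s+1)(s+2)}{d(d+1)(d+2)}\le6.\]
By the last assertion of Lemma \ref{trunc}, the variables $W_{\Psi_m}(\alpha')$ are bounded in $L^2$. Hence (\ref{upper}) gives $\limsup\e L_{\nu'}/d\le W(\alpha')$.

If $\alpha=1$, take $\alpha'=1$ and use $L_n\le L_d$. If $\alpha<1$, take $\alpha'\in(\alpha,1)$. Then $\p(\nu'\ge n)\,\e L_n\le\e L_{\nu'}$ and $\p(\nu'\ge n)\to1$, and we let $\alpha'$ decrease to $\alpha$. In both cases
\[\limsup\e L_n/d\le W(\alpha).\]
By (\ref{lower}) we also have $\e(W(\alpha)-L_n/d)_+\to0$. These two facts imply that $L_n/d\to W(\alpha)$ in $L^1$, which is assertion 1. $\hfill\Box$\\

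The choice of prices in the lower bound applies to other costs as well. In cuckoo hashing with $c$ choices, each key has to be stored in one of the first $c$ cells that it probes.

\begin{corollary}\label{cuckoo}
Let $c\ge2$, and let $m\to\infty$ with
\[\frac n{ms}\longrightarrow\alpha>\inf_{0<b\le1}\frac{\psi(b)}{b^c}.\]
Then, for any sequence of schemes, the probability that all $n$ keys can be stored within their first $c$ probes tends to $0$.
\end{corollary}

\begin{proof}
Choose $b$ such that $\alpha b^c>\psi(b)$. Let $f(r)=\mathbf 1_{\{r>c\}}$ and $p_j=\mathbf 1_{\{F(\Gamma_j)\le b\}}$. For every scheme, $\min_j(f(R_j)+p_j)\ge1$ with probability $b^c$. The argument which led to (\ref{lower}) gives
\[\e L_n^f\ge d\,(\alpha b^c-\psi(b))-o(d),\qquad\mathrm{Var}(L_n^f)\le n.\]
Hence $\p(L_n^f=0)\to0$.
\end{proof}

\begin{remark}
The infimum in Corollary $\ref{cuckoo}$ is the load threshold of cuckoo hashing with fully random choices, see \cite{fkp} and \cite{lel}. For $c=3$ and $s=1$ it equals $0.9179\ldots$ Thus no dependence or bias among the $c$ choices of a key can raise this threshold.
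\end{remark}

\end{document}
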